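\documentclass[12pt,english]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathit{RP}}

\begin{document}

\title{The decay of distortions in optimal\\ dynamic insurance contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I study the long-term insurance model of \citet{FL22}, in which a risk-averse buyer has a private risk type that follows a two-state Markov chain. Distortions are known to fall over time when accident history cannot be priced, the horizon is finite, consumption is interior and an auxiliary cost function is supermodular.

I prove a law of decay that needs neither supermodularity nor interiority. If accident history cannot be priced, a monetary index of the buyer's exposure to risk is multiplied in each period by at most $1-\pi_{lh}/\pi_{hh}$, where $\pi_{ij}$ are the transition probabilities. This holds for every finite horizon and, under a regularity condition, for the infinite horizon. The factor is the best possible.

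Under supermodularity and interiority, I extend the known monotonicity results to all horizons and all restrictions on the use of accident history. Supermodularity is also necessary for those results, so a change of index cannot be avoided for general preferences.
\end{abstract}

\section{Introduction}

Insurers separate good risks from bad ones by offering partial coverage. In a long relationship they can also choose when to impose this inefficiency. Since risk types change, exposure to risk at a distant date is a poor way of screening today's type, which suggests that coverage should improve with tenure. Risk aversion complicates this reasoning. The contract moves the consumer's standard of living over time, and the cost of exposing her to risk moves with it.

\citet{FL22}, henceforth FL, studies this question with two risk types and Markov transitions. The optimal contract gives partial coverage while the consumer reports the high (good) type, and constant consumption after her first low report. FL measures the distortion in a policy by the gap $\Delta$ between the utilities that the two types derive from it. The central result on dynamics (FL, Proposition 3) is that $\Delta$ falls, and the high type's flow utility rises, along a spell of partial coverage. It is proved for interior contracts that ignore past accidents, with a finite horizon, under a restriction on preferences called cost supermodularity. When accidents can be priced, averaged versions are obtained for square-root utility and for two periods (FL, Propositions 4 and 5).

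My main result, Proposition \ref{prop:decay}, removes supermodularity and interiority, covers the infinite horizon and gives a rate. I measure exposure to risk by an index $J$ that is expressed in units of consumption, vanishes exactly at full coverage, and agrees with the risk premium to second order. If the contract ignores past accidents, then
\[
J_{t+1}\le\Big(1-\frac{\pi_{lh}}{\pi_{hh}}\Big)J_t
\]
in every period, strictly whenever the policy changes. No smaller factor is valid for all preferences.

I then allow accidents to be priced. For general preferences, coverage becomes complete along every history if the low type is not absorbing (Proposition \ref{prop:longrun}). Under supermodularity and interiority, I bound the marginal costs of utility and distortion after each signal, for any horizon and signal structure (Proposition \ref{prop:super}). After any signal that is not bad news, flow utility rises while $\Delta$ and the risk premium fall. This contains the three results of FL mentioned above.

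Finally, Proposition \ref{prop:necessary} shows that FL's conclusions, as originally formulated, extend no further in the space of preferences. For every smooth utility function that violates supermodularity there are environments in which $\Delta$ rises, and environments in which flow utility falls. The averaged statements about levels hold in all environments only for square-root utility, up to shifts and rescaling.

\subsection*{Related literature}

The model descends from \citet{RS76} and from its repeated version with permanent types in \citet{CH87}. The relaxed problem, the form of the optimal contract and its interior first-order conditions are due to FL. I rederive them in Lemma \ref{lem:foc} because I need them at corners and with an infinite horizon. The derivation uses the threat-keeping constraint of \citet{FP00} and recursive multipliers in the spirit of \citet{MM19}. The abstract of \citet{FL13} already announces falling inefficiency and falling full-coverage premiums, for finite and infinite horizons. My comparisons are with the 2022 paper, which supersedes it.

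In the quasi-linear model of \citet{B05}, distortions along the only distorted history decay by the same factor as in Proposition \ref{prop:decay}, after relabeling the types. My result shows that this factor survives, as a sharp bound, under arbitrary wealth effects. This is not a general feature of risk aversion: in the managerial model of \citet{GP15}, average distortions can grow. \citet{BKL25} and \citet{LT26} study insurance against persistent endowment or taste shocks that are themselves unobservable, whereas losses here are contractible.

Supermodularity amounts to convexity of the derivative of inverse utility. This condition is familiar from moral hazard (\citealp{J88}; \citealp{TW99}). In Proposition \ref{prop:super} I combine it with the inverse Euler equation of \citet{R85}.

\section{Model}

\subsubsection*{Types}

There are $T$ periods, with $2\le T\le\infty$. In period $t$ the consumer privately learns $\theta_t\in\{l,h\}$. Her income is then drawn from a distribution $p_{\theta_t}$ on a finite set $Y$. Both distributions have full support, and $p_h$ has the higher mean. I write $\E_h$ and $\E_l$ for the corresponding expectations and set $\ell(y)\equiv p_l(y)/p_h(y)$. Thus $\E_h\ell=1$ and $\ell$ is not constant.

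Both initial types have positive probability. Types follow a Markov chain that moves from $i$ to $j$ with probability $\pi_{ij}$. Let
\[
a\equiv\pi_{hh},\qquad b\equiv\pi_{lh},\qquad \rho\equiv a-b,\qquad r\equiv 1-\frac ba .
\]
Persistence means $0\le b<a\le1$, so that $r\in(0,1]$.

\subsubsection*{Preferences}

The consumer and a risk-neutral firm share the discount factor $\delta\in(0,1)$. Let $A_t\equiv\sum_{i=t}^T\delta^{i-t}$. The utility function $u$ is strictly increasing, strictly concave and continuously differentiable on $(0,\infty)$. It is continuous at zero, with $u(0)=0$. If $T<\infty$, I also allow $u(0+)=-\infty$, in which case consumption must be positive.

The range of $u$ is an interval $X$ of the form $[0,\bar u)$ or $(-\infty,\bar u)$. The inverse $\psi\equiv u^{-1}$ is strictly convex and continuously differentiable on $X$. Define
\[
G(M)\equiv\sup_{x\in X}\,\{Mx-\psi(x)\},
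\]
and let $g(M)$ be the maximizer, which is unique when it exists. The function $g$ is nondecreasing and satisfies $g(\psi'(x))=x$. On the open interval $I\equiv\psi'(\operatorname{int}X)$ it is the inverse of $\psi'$.

\subsubsection*{Long-term contracts}

A flow contract $z$ specifies consumption $z(y)$ for each current income $y$. An exogenous partition $\Phi$ of $Y$ describes what the firm may remember about past incomes. Its cells $\phi$ are called signals, and $\ell(\phi)\equiv p_l(\phi)/p_h(\phi)$. A mechanism assigns a flow contract to each history of past signals and of past and current reports. Contracts are \emph{realization-independent} if $\Phi$ has one cell. A mechanism is incentive compatible if no reporting strategy gives the consumer more than truth-telling.

\section{Profit maximization}

Incomes are exogenous, so the firm minimizes its \emph{cost}, defined as expected discounted consumption. Let $\mathcal V$ be the set of pairs $V=(V_l,V_h)$ of utilities for the two initial types that incentive compatible mechanisms can deliver at finite cost. Fix $V\in\mathcal V$ with $V_h>V_l$, which is the case arising under both competition and monopoly in FL. A mechanism is \emph{optimal} if it is the cheapest incentive compatible way of delivering $V$.

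The following assumption is maintained throughout. It is empty for finite horizons.

\begin{assum}\label{as:reg}
If $T=\infty$, then $\lim_{c\to\infty}u'(c)=0$ and $V\in\operatorname{int}\mathcal V$.
\end{assum}

\subsection{Relaxed problem}

A \emph{node} $s$ of period $t$ is a history of $t-1$ signals along which all reports were $h$. Its successors are denoted $s\phi$. A \emph{plan} offers two options at each node. A report $h$ yields the flow utilities $x_s\in X^Y$ and leads to a successor node. A report $l$ yields the constant flow utility $w_s\in X$ in all remaining periods, which is worth $W_s\equiv A_tw_s$.

Let $K_s$ and $U_s$ be the cost and the discounted utility of a truthful consumer whose type at $s$ is $h$. Let $\hat W_s$ be the payoff of a low type who misreports at $s$ only. Then
\begin{align}
U_s&=\E_hx_s+\delta\sum_\phi p_h(\phi)\big[aU_{s\phi}+(1-a)W_{s\phi}\big],\label{eq:U}\\
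\hat W_s&=\E_lx_s+\delta\sum_\phi p_l(\phi)\big[bU_{s\phi}+(1-b)W_{s\phi}\big],\label{eq:W}
\end{align}
with continuation terms equal to zero after period $T$. Write $D_s\equiv U_s-W_s$.

A plan starting at a node $s$ of period $t$ is \emph{admissible} if $K_s<\infty$ and $\hat W_{s'}\le W_{s'}$ at all later nodes $s'$. Let $C_t(U,W)$ be the infimum of $K_s$ over admissible plans with $U_s=U$ and $\hat W_s\le W$. The \emph{relaxed problem} is to attain $C_1(V_h,V_l)$, with $w=V_l/A_1$ at the initial node.

\begin{lem}\label{lem:foc}
The relaxed problem has a solution. Each solution has bounded consumption and is an optimal mechanism, and each optimal mechanism agrees on path with a solution. For each solution there are numbers $\mu_s$ and $\lambda_s\ge0$ such that, with
\[
M_s(y)\equiv\mu_s-\lambda_s\ell(y),\qquad m_s\equiv\E_hM_s=\mu_s-\lambda_s,\qquad k_s\equiv\psi'(w_s),
\]
the following hold at every node:

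(i) $x_s(y)=g(M_s(y))$ for all $y$.

(ii) For each successor $s\phi$,
\begin{equation}\label{eq:rec}
\mu_{s\phi}=\mu_s-\frac ba\,\ell(\phi)\lambda_s,\qquad
am_{s\phi}+(1-a)k_{s\phi}=\mu_s-\ell(\phi)\lambda_s .
\end{equation}

(iii) $\hat W_s=W_s$ and $D_s\ge0$.

(iv) If $D_s>0$, then $\lambda_s>0$ and $k_s<\mu_s$. If $D_s=0$, both options give zero consumption at $s$ and at all later nodes.
\end{lem}

\begin{proof}
In Appendix \ref{app:relaxed}.
\end{proof}

From now on, the optimal contract means a solution together with any such multipliers. It is \emph{interior} if consumption is always positive, which is automatic when $u(0+)=-\infty$. Subtracting the two equations in \eqref{eq:rec} gives
\begin{equation}\label{eq:lambda}
\lambda_{s\phi}=r\,\ell(\phi)\lambda_s-(1-a)(m_{s\phi}-k_{s\phi}).
\end{equation}
The following converse is used to construct examples.

\begin{lem}\label{lem:verify}
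Let $T<\infty$. Suppose a plan has $\hat W_s=W_s$ and nonconstant $x_s$ at every node, and satisfies (i) and (ii) of Lemma \ref{lem:foc} with all $\lambda_s\ge0$. Then it is an optimal mechanism for the pair $V$ that it delivers, and $V_h>V_l$.
\end{lem}

\begin{proof}
In Appendix \ref{app:relaxed}.
\end{proof}

\section{Measures of distortion}

The partial coverage policy at $s$ gives the two types flow utilities $\nu_s\equiv\E_hx_s$ and $v_s\equiv\E_lx_s$. FL's measure of distortion and the risk premium are, respectively,
\[
\Delta_s\equiv\nu_s-v_s=\E_h[(1-\ell)x_s],\qquad \RP_s\equiv\E_h\psi(x_s)-\psi(\nu_s).
\]
Since $x_s$ is nonincreasing in $\ell$, we have $\Delta_s\ge0$. For an interior policy, $m_s$ and $\lambda_s$ are the marginal costs of flow utility and of distortion, written $\chi_\nu$ and $\chi_\Delta$ in FL. Likewise, $k_s$ is the marginal cost of flow utility under full coverage.

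The risk premium is the gap in Jensen's inequality for $\psi$. The index I use is the corresponding gap for the conjugate function $G$.

\begin{defn}
The \emph{exposure} at node $s$ is $J_s\equiv\E_hG(M_s)-G(m_s)$.
\end{defn}

Exposure is finite and nonnegative. It is zero if and only if $G$ is affine between the extreme values of $M_s$, that is, if and only if $x_s$ is constant. If the flow contract $z=\psi(x_s)$ is positive, then $M_s=1/u'(z)$ and exposure can be read from the policy alone:
\[
J_s=\min_{c}\ \E_h\Big[c-z-\frac{u(c)-u(z)}{u'(z)}\Big].
\]
It equals the risk premium for $u(c)=\sqrt c$. For $u(c)=\log c$ it equals $\E_h[z\log(z/\E_hz)]$, which is mean consumption times the Theil index. For smooth $u$ and small risks, it has the same leading term $-\frac{u''}{2u'}\operatorname{Var}_h(z)$ as the risk premium.

\section{Distortion and consumption dynamics}

\subsection{Realization-independent contracts}

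With a single signal there is one node per period, so I index variables by $t$. Let $d_t\equiv m_{t+1}-m_t$ be the drift in the marginal cost of utility. Equations \eqref{eq:rec} and \eqref{eq:lambda} give
\begin{gather}
d_t=(1-a)(m_{t+1}-k_{t+1})=\frac{1-a}{a}(m_t-k_{t+1}),\qquad \lambda_{t+1}=r\lambda_t-d_t,\label{eq:d}\\
M_{t+1}=rM_t+(1-r)m_t+d_t\ell .\label{eq:M}
\end{gather}
Without the last term, \eqref{eq:M} would contract $M_t$ toward its mean, and convexity of $G$ would give $J_{t+1}\le rJ_t$. The drift, however, depends on the entire future of the contract. It can have either sign, and it can be large enough to make $\lambda_t$ grow. The main result is that the inequality holds regardless.

\begin{proposition}\label{prop:decay}
If contracts are realization-independent, the optimal contract satisfies
\[
J_{t+1}\le\Big(1-\frac{\pi_{lh}}{\pi_{hh}}\Big)J_t\qquad\text{for all }t<T,
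\]
with strict inequality whenever $x_{t+1}\ne x_t$.

The factor is optimal. For any finite $T$, any $t<T$ and any $\delta,a,b,p_l,p_h$, the supremum of $J_{t+1}/J_t$ over smooth utility functions and interior optimal contracts is $1-\pi_{lh}/\pi_{hh}$.
\end{proposition}

\begin{proof}
The inequality is proved in Appendix \ref{app:decay}, and optimality of the factor in Appendix \ref{app:examples}.
\end{proof}

The proof writes $rJ_t-J_{t+1}$ as a sum of three terms, two of which are nonnegative by convexity. If the third were negative, the full-coverage option would have to move in the direction that reinforces the drift. The same would then be true in every later period, which no optimal contract can sustain.

Coverage is complete after a low report. Hence exposure in period $t$ is at most $r^{t-1}J_1$ along every history of types.

\subsection{Realization-dependent contracts}

When accidents are priced, exposure need not fall even on average. With permanent types, $u(c)=\sqrt c$ and an interior contract, $J_s$ is proportional to $\lambda_s^2$ and $\lambda_{s\phi}=\ell(\phi)\lambda_s$. Expected exposure is then multiplied by $\sum_\phi p_h(\phi)\ell(\phi)^2$, which exceeds one for an informative signal. A long-run statement nevertheless holds for general preferences.

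\begin{proposition}\label{prop:longrun}
Let $T=\infty$ and $\pi_{lh}>0$. For any signal structure and along every sequence of signals, $x_s(y)$ converges to a limit that does not depend on $y$.
\end{proposition}

\begin{proof}
If some $D_s$ on the path is zero, consumption is zero from then on. Otherwise $\mu_s>k_s\ge0$ along the path. By \eqref{eq:rec}, $\mu_s$ falls at each step by at least $(b/a)\lambda_s\min_\phi\ell(\phi)$. So $\mu_s$ converges and $\lambda_s\to0$. Under Assumption \ref{as:reg}, $g$ is defined and continuous on $\mathbb R$, and the claim follows from Lemma \ref{lem:foc}(i).
\end{proof}

Period-by-period comparisons use the following condition, which is FL's cost supermodularity expressed in terms of primitives (see FL, Lemma 8).

\begin{assum}\label{as:super}
(Supermodularity) The function $\psi'$ is convex. Equivalently, $g$ is concave on $I$.
\end{assum}

For smooth $u$ it says that absolute prudence is at most three times absolute risk aversion. With constant relative risk aversion, it holds if and only if the coefficient is at least $1/2$.

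\begin{proposition}\label{prop:super}
Suppose Assumption \ref{as:super} holds, the optimal contract is interior and $\pi_{hh}<1$. For any horizon, any signal structure, any node $s$ and any successor $s\phi$:

(i) Marginal costs satisfy
\[
\lambda_{s\phi}<r\,\ell(\phi)\lambda_s,\qquad m_{s\phi}>m_s+\lambda_s[1-\ell(\phi)]>k_{s\phi}.
\]
In particular, $\sum_\phi p_h(\phi)\lambda_{s\phi}<r\lambda_s$ and $\sum_\phi p_h(\phi)m_{s\phi}>m_s>\sum_\phi p_h(\phi)k_{s\phi}$.

(ii) If $\ell(\phi)\le1$, then $\nu_{s\phi}>\nu_s$, $\Delta_{s\phi}<\Delta_s$ and $\RP_{s\phi}<\RP_s$.

(iii) If contracts are realization-independent, full coverage becomes cheaper over time: $w_{t+1}>w_t$.

If $\pi_{hh}=1$, all of these hold as weak inequalities.
\end{proposition}

\begin{proof}
I prove (i) here, and (ii) and (iii) in Appendix \ref{app:super}. Consider a truthful consumer of type $h$ at a node $s$ of period $t$, and let $\xi_i$ be her realized flow utility in period $i\ge t$. By interiority, $\psi'(x_{s'})=M_{s'}$ at every node $s'$. Averaging \eqref{eq:rec} over signals gives
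\[
m_{s'}=\sum_\phi p_h(\phi)\big[am_{s'\phi}+(1-a)k_{s'\phi}\big].
\]
It follows by induction that $\E\psi'(\xi_i)=m_s$ for all $i\ge t$. By Jensen's inequality, $\E\xi_i\le g(m_s)$, and so $U_s\le A_tg(m_s)$. Interiority and Lemma \ref{lem:foc} give $W_s<U_s$. Hence $w_s<g(m_s)$, which means that $k_s<m_s$ at every node. Applying this at $s\phi$ in \eqref{eq:rec} and \eqref{eq:lambda} proves (i).
\end{proof}

The averaged inequalities in (i) extend FL's Proposition 5 from two periods to any horizon. For square-root utility, $\nu$, $\Delta$ and $w$ are proportional to $m$, $\lambda$ and $k$, which gives FL's Proposition 4. With a single signal, $\ell(\phi)=1$ and (ii) gives FL's Proposition 3. Some qualification of strictness is needed when $\pi_{hh}=1$, since with permanent types and a single signal the contract is stationary. Property (iii) is stated in FL's abstract and is argued in Subsection 8.1 of that paper for an absorbing low type.

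\subsection{The role of supermodularity}

An \emph{environment} specifies $V$ and all primitives other than $u$.

\begin{proposition}\label{prop:necessary}
Let $u$ be twice continuously differentiable on $(0,\infty)$, with $u''<0$.

(i) Suppose Assumption \ref{as:super} fails. Each of the following occurs at an interior optimal contract of some realization-independent environment with two periods, two income levels and $0<\pi_{lh}<\pi_{hh}<1$:

\qquad (a) $\nu_2<\nu_1$, $w_2<w_1$ and $\lambda_2>\lambda_1$;

\qquad (b) $\Delta_2>\Delta_1$.

If $u$ has constant relative risk aversion below $1/2$, so does (c) $\RP_2>\RP_1$.

(ii) Each of the inequalities
\[
\sum_\phi p_h(\phi)\nu_{s\phi}\ge\nu_s,\qquad \sum_\phi p_h(\phi)\Delta_{s\phi}\le\Delta_s
\]
holds for all interior optimal contracts in all environments if and only if $u$ is a positive affine transformation of $\sqrt{c+c_0}$ for some $c_0\ge0$.
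\end{proposition}

\begin{proof}
In Appendix \ref{app:examples}.
\end{proof}

Part (i) shows that Proposition \ref{prop:decay} would be false, even with the factor one, if $J$ were replaced by $\Delta$, $\lambda$ or the risk premium.

Interiority cannot be dropped from Proposition \ref{prop:super} either. Take $u(c)=\sqrt{2c}$, $T=2$, $a=1/2$, $b=0$ and a single signal. Let $p_h=(1/2,1/2)$ and $p_l=(1/4,3/4)$, listing the higher income first. The plan with $x_1=(17/4,0)$, $x_2=(4,0)$ and $w_2=1$ satisfies Lemma \ref{lem:verify}, with $\mu_1=\mu_2=8$, $\lambda_1=15/2$ and $\lambda_2=8$. Flow utility falls, although Assumption \ref{as:super} holds.

\section{Conclusion}

When accident history cannot be priced, the consumer's exposure to risk decays at a rate that is bounded by the type process alone. Preferences determine whether this decay also shows up as higher flow utility and a smaller utility gap between types, and supermodularity is exactly the condition under which it always does. The results hold for an arbitrary pair $V_h>V_l$, subject to Assumption \ref{as:reg}, so they apply to the competitive and monopoly contracts in FL.

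The arguments rely on having two types, since only one kind of misreport then needs to be deterred. I do not know whether a similar index decreases when there are more types and non-local constraints bind.

\begin{thebibliography}{99}

\bibitem[Battaglini(2005)]{B05}
Battaglini, M. (2005): ``Long-Term Contracting with Markovian Consumers,'' \emph{American Economic Review}, 95, 637--658.

\bibitem[Bloedel et~al.(2025)]{BKL25}
Bloedel, A. W., R. V. Krishna, and O. Leukhina (2025): ``Insurance and Inequality with Persistent Private Information,'' \emph{Econometrica}, 93.

\bibitem[Cooper and Hayes(1987)]{CH87}
Cooper, R. and B. Hayes (1987): ``Multi-Period Insurance Contracts,'' \emph{International Journal of Industrial Organization}, 5, 211--231.

\bibitem[Farinha Luz(2013)]{FL13}
Farinha Luz, V. (2013): ``Dynamic Competitive Insurance,'' working paper.

\bibitem[Farinha Luz(2022)]{FL22}
Farinha Luz, V. (2022): ``Optimal Dynamic Insurance Contracts,'' arXiv:2208.14560.

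\bibitem[Fernandes and Phelan(2000)]{FP00}
Fernandes, A. and C. Phelan (2000): ``A Recursive Formulation for Repeated Agency with History Dependence,'' \emph{Journal of Economic Theory}, 91, 223--247.

\bibitem[Garrett and Pavan(2015)]{GP15}
Garrett, D. F. and A. Pavan (2015): ``Dynamic Managerial Compensation: A Variational Approach,'' \emph{Journal of Economic Theory}, 159, 775--818.

\bibitem[Jewitt(1988)]{J88}
Jewitt, I. (1988): ``Justifying the First-Order Approach to Principal-Agent Problems,'' \emph{Econometrica}, 56, 1177--1190.

\bibitem[Loch-Temzelides(2026)]{LT26}
Loch-Temzelides, T. (2026): ``Optimal Insurance with Persistent Private Information: Welfare and Finite-Horizon Approximation,'' arXiv:2612.31801.

\bibitem[Marcet and Marimon(2019)]{MM19}
Marcet, A. and R. Marimon (2019): ``Recursive Contracts,'' \emph{Econometrica}, 87, 1589--1631.

\bibitem[Rockafellar(1970)]{R70}
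Rockafellar, R. T. (1970): \emph{Convex Analysis}, Princeton University Press.

\bibitem[Rogerson(1985)]{R85}
Rogerson, W. P. (1985): ``Repeated Moral Hazard,'' \emph{Econometrica}, 53, 69--76.

\bibitem[Rothschild and Stiglitz(1976)]{RS76}
Rothschild, M. and J. Stiglitz (1976): ``Equilibrium in Competitive Insurance Markets: An Essay on the Economics of Imperfect Information,'' \emph{Quarterly Journal of Economics}, 90, 629--649.

\bibitem[Thiele and Wambach(1999)]{TW99}
Thiele, H. and A. Wambach (1999): ``Wealth Effects in the Principal Agent Model,'' \emph{Journal of Economic Theory}, 89, 247--260.

\end{thebibliography}

\pagebreak
\section*{Appendix}
\appendix

\section{Recursive formulation}\label{app:relaxed}

The values $U_s$ and $\hat W_s$ are linear in the plan and $K_s$ is convex. Hence $C_t$ is convex, and it is nonincreasing in $W$. Jensen's inequality and the use of constant plans give, for $U\in A_tX$,
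\begin{equation}\label{eq:jensen}
C_t(U,W)\ge A_t\psi(U/A_t),\qquad\text{with equality if }U\le W.
\end{equation}
A plan costs exactly $A_t\psi(U/A_t)$ only if flow utility is constant on the truthful path.

When $a=1$, the later full-coverage options are off path and affect neither $K_s$ nor $U_s$. For this case, let $L_s$ be the payoff of a low type at $s$ who reports $h$ in all remaining periods. Iterating \eqref{eq:W}, and using nonnegativity of utility if $T=\infty$, shows that every admissible plan has $\hat W_s\ge L_s$. Setting $W_s=L_s$ at all later nodes makes their constraints bind.

\begin{proof}[Proof of Lemma \ref{lem:foc}]
\emph{Step 1: the problem is a relaxation.} Take an incentive compatible mechanism that delivers $V$ at finite cost. Let $x_s$ be its flow utilities after a report $h$ at $s$. If $a<1$, let $W_s$ be the truthful continuation utility after a first low type at $s$. This event has positive probability, so incentive compatibility gives $\hat W_s\le W_s$. If $a=1$, set $W_s=L_s$ at non-initial nodes. Incentive compatibility gives $L\le V_l$ at the initial node, which also makes every $L_s$ finite.

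In both cases the plan is feasible in the relaxed problem. By Jensen's inequality it costs no more than the mechanism, for either initial type. Equality for both types requires that the two agree on path.

\emph{Step 2: existence.} Take a minimizing sequence. Each $x_s(y)$ enters the cost with positive weight, as does each non-initial $w_s$ if $a<1$. So each of the corresponding consumption levels is bounded along the sequence. If $X$ is unbounded below, then $T<\infty$ and the constraint $U=V_h$ also bounds these utilities from below. Pass to a subsequence along which they all converge in $X$. By Fatou's lemma, the limit costs at most $C_1(V_h,V_l)$.

Each $U_s$ converges to its value in the limit plan. This is clear if $T<\infty$. If $T=\infty$, for each $\eta>0$ there is $B$ with $0\le u(c)\le B+\eta c$. The part of $U_s$ accruing $n$ or more periods after $s$ is then at most $B\delta^n/(1-\delta)+\eta K_s$. Since $K_s$ is bounded along the sequence, these tails are uniformly small.

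If $a<1$, all constraints therefore pass to the limit. If $a=1$, the inequality $L\le V_l$ at the initial node passes to the limit (by Fatou's lemma if $T=\infty$), and we set $W_s=L_s$ at later nodes.

\emph{Step 3: initial multipliers.} The function $C_1$ has a subgradient $(\mu,-\lambda)$ at $(V_h,V_l)$. If $T=\infty$, this is because $C_1$ is finite near that point, by Step 1 and Assumption \ref{as:reg}. If $T<\infty$ and $X=[0,\bar u)$, extend $\psi$ along its tangent at zero and treat nonnegativity as a set of linear constraints. For either form of $X$, we then have a finite-dimensional convex program with an open domain and affine constraints. Such a program has Kuhn--Tucker multipliers whenever its value is finite \citep[Theorem 28.2]{R70}, and these provide the subgradient.

\emph{Step 4: recursion.} Fix a solution. Its subplan at any node $s$ attains $C_t(U_s,W_s)$, since a cheaper subplan could be substituted without affecting other constraints. Suppose $(\mu_s,-\lambda_s)\in\partial C_t(U_s,W_s)$. Monotonicity of $C_t$ gives $\lambda_s\ge0$. Any admissible plan from $s$, with values $(K,U,\hat W)$, satisfies
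\[
K\ge C_t(U,\hat W)\ge K_s+\mu_s(U-U_s)-\lambda_s(\hat W-W_s).
\]
Applying this to the subplan itself gives $\lambda_s(W_s-\hat W_s)=0$. Hence the subplan minimizes $K-\mu_sU+\lambda_s\hat W$. By \eqref{eq:U} and \eqref{eq:W}, this objective is $\E_h[\psi(x)-M_sx]$ plus $\delta$ times the $p_h$-average over $\phi$ of
\begin{equation}\label{eq:split}
\begin{split}
aK_\phi&+(1-a)A_{t+1}\psi(W_\phi/A_{t+1})-[a\mu_s-b\ell(\phi)\lambda_s]U_\phi\\
&-[(1-a)\mu_s-(1-b)\ell(\phi)\lambda_s]W_\phi ,
\end{split}
\end{equation}
where $(K_\phi,U_\phi,W_\phi)$ are the values at $s\phi$. These terms can be minimized separately. The first gives (i).

Next, $(U_{s\phi},W_{s\phi})$ minimizes \eqref{eq:split} with $C_{t+1}(U_\phi,W_\phi)$ in place of $K_\phi$. A small step toward any point where $C_{t+1}$ is finite keeps $W_\phi$ in $A_{t+1}X$, because $X$ is open above and such a point has $W\ge0$ when $X=[0,\bar u)$. The other terms of \eqref{eq:split} are differentiable. Hence $(\mu_{s\phi},-\lambda_{s\phi})\in\partial C_{t+1}(U_{s\phi},W_{s\phi})$, where
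\[
a\mu_{s\phi}\equiv a\mu_s-b\ell(\phi)\lambda_s,\qquad
-a\lambda_{s\phi}\equiv(1-a)(\mu_s-k_{s\phi})-(1-b)\ell(\phi)\lambda_s .
\]
These equations are equivalent to \eqref{eq:rec}. Induction gives (i) and (ii) at all nodes.

\emph{Step 5: signs.} Suppose $D_s>0$, as is true at the initial node. The subgradient inequality at $(W_s,W_s)$, together with \eqref{eq:jensen}, gives
\[
\mu_sD_s\ge A_t[\psi(U_s/A_t)-\psi(w_s)]>k_sD_s.
\]
At $(U_s,U_s)$ it gives $\lambda_sD_s\ge K_s-A_t\psi(U_s/A_t)$. The right side is positive. Otherwise utility would be constant on path, which implies $\hat W_s\ge U_s>W_s$ (when $a=1$, use $\hat W_s\ge L_s=U_s$). So $\mu_s>k_s$, $\lambda_s>0$ and $\hat W_s=W_s$.

Now consider a successor $s'=s\phi$. By \eqref{eq:lambda}, we cannot have both $\lambda_{s'}=0$ and $m_{s'}\le k_{s'}$. If $D_{s'}<0$, then \eqref{eq:jensen} gives $\lambda_{s'}=0$ and $\mu_{s'}\le\psi'(U_{s'}/A_{t+1})<k_{s'}$, which is excluded. If $D_{s'}=0$, then flow utility equals $w_{s'}$ on the truthful path from $s'$. Were $w_{s'}$ interior to $X$, (i) would give $M_{s'}(y)=k_{s'}$ for all $y$, so that $\lambda_{s'}=0$ and $m_{s'}=k_{s'}$. This is excluded too.

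So $D_{s'}=0$ requires $X=[0,\bar u)$ and $W_{s'}=0$. Nonnegativity, $b<1$ and the constraints $\hat W\le W$ then force all $x$ and $w$ to be zero from $s'$ onward. Induction gives (iii) and (iv).

\emph{Step 6: optimality.} Boundedness needs proof only if $T=\infty$. By \eqref{eq:rec}, $\mu_s$ never exceeds its initial value $\mu$. By (i) and (iv), every positive consumption level $c$ in the plan satisfies $1/u'(c)\le\mu$. Assumption \ref{as:reg} then bounds consumption, so the one-shot deviation principle applies.

Reports are irrelevant after a low report. Before it, (iii) shows that the low type is indifferent and that the high type weakly prefers the truth. The plan is therefore incentive compatible, and the remaining claims follow from Step 1.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:verify}]
By \eqref{eq:rec}, expression \eqref{eq:split} equals
\[
a\big[K_\phi-\mu_{s\phi}U_\phi+\lambda_{s\phi}W_\phi\big]+(1-a)\big[A_{t+1}\psi(W_\phi/A_{t+1})-k_{s\phi}W_\phi\big].
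\]
Every admissible plan has $\lambda_{s\phi}W_\phi\ge\lambda_{s\phi}\hat W_\phi$, and the given plan has equality. The second bracket is minimized at $W_{s\phi}$. By backward induction, each subplan minimizes $K-\mu_sU+\lambda_s\hat W$, and so attains $C_t(U_s,W_s)$. Since $x_s$ is not constant, \eqref{eq:jensen} gives $U_s>W_s$. The plan is thus incentive compatible, and it is optimal by Step 1 above.
\end{proof}

\section{Realization-independent mechanisms}\label{app:decay}

Equation \eqref{eq:d} and the binding constraints imply
\begin{align}
ad_j&=d_{j-1}-(1-a)(k_{j+1}-k_j),\label{eq:dd}\\
D_j&=\Delta_j+\delta\rho D_{j+1},\label{eq:D}\\
w_j-v_j&=\delta A_{j+1}(w_{j+1}-w_j)+\delta bD_{j+1}.\label{eq:w}
\end{align}
If $T<\infty$, then $A_{T+1}=D_{T+1}=0$, so that $w_T=v_T$.

Define $F(x,m)\equiv\psi(x)-mx+G(m)$. This function is nonnegative, is convex in $m$, and vanishes if and only if $x=g(m)$. If $x'=g(M)$ and $G(m)$ is finite, then
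\begin{equation}\label{eq:F}
F(x,m)-F(x',m)\ge(M-m)(x-x').
\end{equation}
For $t<T$ and $x\in X^Y$, let
\[
R_t(x)\equiv(1-r)\,\E_hF(x,m_t)+d_t(w_{t+1}-\E_lx).
\]

\begin{lem}\label{lem:decomp}
For $t<T$, $\;rJ_t-J_{t+1}\ge r\,\E_hF(x_{t+1},M_t)+R_t(x_{t+1})$.
\end{lem}

\begin{proof}
Substituting \eqref{eq:M} into $G(M_{t+1})=M_{t+1}x_{t+1}-\psi(x_{t+1})$ gives
\[
G(M_{t+1})=r[G(M_t)-F(x_{t+1},M_t)]+(1-r)[G(m_t)-F(x_{t+1},m_t)]+d_t\ell x_{t+1}.
\]
Taking expectations under $p_h$ and rearranging,
\[
rJ_t-J_{t+1}=r\,\E_hF(x_{t+1},M_t)+R_t(x_{t+1})+\big[F(w_{t+1},m_{t+1})-F(w_{t+1},m_t)\big].
\]
The function $F(w_{t+1},\cdot)$ is convex, nonnegative and zero at $k_{t+1}$. Since $m_t=am_{t+1}+(1-a)k_{t+1}$, the last bracket is nonnegative.
\end{proof}

It remains to show that $R_t(x_{t+1})\ge0$. The next lemma limits how far later policies can move against a drift that does not weaken.

\begin{lem}\label{lem:against}
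Let $t<j\le T$. Suppose $d_t\ne0$ and $d_i/d_t\ge1$ for $t\le i<j$. Let $\bar x$ be the pointwise minimum of $x_{t+1}$ and $x_j$ if $d_t>0$, and their pointwise maximum if $d_t<0$. Then $R_t(\bar x)\le R_t(x_{t+1})$.
\end{lem}

\begin{proof}
Fix $y$ with $\bar x(y)\ne x_{t+1}(y)$, so that $\bar x(y)=x_j(y)$, and omit it from the notation. By \eqref{eq:F}, its contribution to $R_t(x_{t+1})-R_t(\bar x)$ is at least $p_h(y)$ times
\begin{equation}\label{eq:product}
\big[(1-r)(M_j-m_t)-d_t\ell\big](x_{t+1}-x_j).
\end{equation}
If $d_t>0$, then $x_j<x_{t+1}$ and hence $M_j<M_{t+1}$. Let $i$ be the first period in $\{t+1,\dots,j\}$ at which $M_i$ is smallest. Then $i>t+1$ and $M_{i-1}>M_i$. By hypothesis, $m_{i-1}\ge m_t$ and $d_{i-1}\ge d_t$. So \eqref{eq:M} gives $M_i\ge rM_i+(1-r)m_t+d_t\ell$, and therefore
\[
d_t\ell\le(1-r)(M_i-m_t)\le(1-r)(M_j-m_t).
\]
Both factors in \eqref{eq:product} are nonnegative. If $d_t<0$, take instead the first period at which $M_i$ is largest. The comparisons of $x$, $M$, $m$ and $d$ are all reversed, and both factors are nonpositive.
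\end{proof}

The following lemma gives a sufficient condition for the full-coverage option to improve. Its proof compares the optimal contract with one that repeats the period $j$ options, and weights the difference by the time increments of the multipliers. Define
\[
\Gamma_j\equiv(1-\delta\rho)(w_j-v_j)-\delta b\Delta_j .
\]

\begin{lem}\label{lem:frozen}
If $j\ge2$ and $\Gamma_j>0$, then $j<T$ and $w_{j+1}>w_j$.
\end{lem}

\begin{proof}
Let $e\equiv w_j-v_j$, which is positive because $\Delta_j\ge0$. Hence $j<T$. By Lemma \ref{lem:foc}(iv), we also have $D_j>0$ and $\lambda_j>0$. For $i>j$, let $\tilde W_i\equiv A_i(w_i-w_j)$, and set
\[
S\equiv\sum_{i=j+1}^T(\delta a)^{i-j-1}\Big\{a\,\E_h\big[(M_i-M_{i-1})(x_i-x_j)\big]+(1-a)(k_i-k_{i-1})\tilde W_i\Big\}.
\]
If $T=\infty$, the sequences $x_i$, $w_i$, $k_i$ and $D_i$ are bounded. The equation $am_{i+1}=m_i-(1-a)k_{i+1}$ then shows that $a^im_i$ is bounded. So $a^id_i$ is bounded, and $a^i\lambda_i=O(i)$ by \eqref{eq:d}. All series in this proof therefore converge absolutely, and all terminal terms vanish.

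\emph{Step 1: $S\ge0$.} This is an instance of cyclic monotonicity. If $\xi_i=g(N_i)$ for $i\ge j$, then $G(N_i)-G(N_{i-1})\le(N_i-N_{i-1})\xi_i$. Hence, for every $n$,
\[
\sum_{i=j+1}^n(N_i-N_{i-1})(\xi_i-\xi_j)\ge G(N_n)-G(N_j)-(N_n-N_j)\xi_j\ge0 .
\]
By summation by parts, the sum remains nonnegative when its terms are given nonnegative, nonincreasing weights. Apply this to $N_i=M_i(y)$ with weights $(\delta a)^{i-j-1}$, and to $N_i=k_i$ with weights $(\delta a)^{i-j-1}A_i$.

\emph{Step 2: computing $S$.} By \eqref{eq:M}, $a(M_i-M_{i-1})=ad_{i-1}\ell-b\lambda_{i-1}(1-\ell)$. So, for any $x$,
\begin{equation}\label{eq:pair}
a\,\E_h\big[(M_i-M_{i-1})(x-w_j)\big]=ad_{i-1}(\E_lx-w_j)-b\lambda_{i-1}(\E_hx-\E_lx).
\end{equation}
Let $P_i\equiv d_{i-2}\tilde W_i-b\lambda_{i-1}D_i$ for $i>j$, with $\tilde W_{T+1}=P_{T+1}=0$ if $T<\infty$. The binding constraint in period $i$ reads $\tilde W_i-\delta\tilde W_{i+1}=v_i-w_j+\delta bD_{i+1}$. Together with \eqref{eq:dd} and \eqref{eq:D}, it gives
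\begin{align*}
P_i-\delta aP_{i+1}={}&(1-a)(k_i-k_{i-1})\tilde W_i+ad_{i-1}(v_i-w_j)-b\lambda_{i-1}\Delta_i\\
&+\delta bD_{i+1}\big(ad_{i-1}-\rho\lambda_{i-1}+a\lambda_i\big).
\end{align*}
The last term is zero by \eqref{eq:d}. Use \eqref{eq:pair} at $x=x_i$ and at $x=x_j$, and sum over $i$, to get
\begin{equation}\label{eq:S}
S=P_{j+1}+\sum_{i=j+1}^T(\delta a)^{i-j-1}\big[ad_{i-1}e+b\lambda_{i-1}\Delta_j\big].
\end{equation}

\emph{Step 3: conclusion.} Since $ad_{i-1}=\rho\lambda_{i-1}-a\lambda_i$, the bracket in \eqref{eq:S} equals
\[
\frac e\delta(\lambda_{i-1}-\delta a\lambda_i)-\frac{\Gamma_j}\delta\lambda_{i-1}.
\]
The first part telescopes and all $\lambda_i$ are nonnegative. So the sum in \eqref{eq:S} is at most $\lambda_j(e-\Gamma_j)/\delta$. By \eqref{eq:w}, $bD_{j+1}=e/\delta-\tilde W_{j+1}$, and hence
\[
P_{j+1}=(d_{j-1}+\lambda_j)\tilde W_{j+1}-\lambda_je/\delta=r\lambda_{j-1}\tilde W_{j+1}-\lambda_je/\delta .
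\]
Combining these with $S\ge0$ gives $r\lambda_{j-1}A_{j+1}(w_{j+1}-w_j)\ge\lambda_j\Gamma_j/\delta>0$.
\end{proof}

\begin{proof}[Proof of the inequality in Proposition \ref{prop:decay}]
We have $\E_hF(x_{t+1},M_t)>0$ whenever $x_{t+1}\ne x_t$. By Lemma \ref{lem:decomp}, it is therefore enough to show that $R\equiv R_t(x_{t+1})\ge0$. Suppose $R<0$, which requires $d_t\ne0$. I show by induction that every integer $j\ge t+1$ satisfies
\begin{equation}\label{eq:ind}
j\le T,\qquad d_i/d_t\ge1\ \text{ for }t\le i<j,\qquad d_t(w_j-w_{t+1})\le0 ,
\end{equation}
and then derive a contradiction. The statement is trivial for $j=t+1$. Assume it for $j$, and take $\bar x$ from Lemma \ref{lem:against}.

\emph{Case 1: $d_t>0$.} Since $F\ge0$, $\bar x\le x_j$ and $w_j\le w_{t+1}$,
\[
0>R\ge R_t(\bar x)\ge d_t(w_j-v_j).
\]
So $w_j<v_j$. This implies $j<T$ and, by \eqref{eq:w}, $w_{j+1}<w_j$. Then \eqref{eq:dd} gives $ad_j\ge d_{j-1}\ge d_t$, so $d_j\ge d_t$. This proves \eqref{eq:ind} for $j+1$.

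It follows that $T=\infty$ and that $\lambda_{j+1}\le\lambda_j-d_t$ for all $j\ge t$. This contradicts $\lambda_j\ge0$.

\emph{Case 2: $d_t<0$.} By \eqref{eq:d}, $d_t=-(1-a)\kappa$ with $\kappa\equiv(k_{t+1}-m_t)/a>0$. By \eqref{eq:F} with $x'=w_{t+1}$, we have $(1-r)F(x,m_t)\ge b\kappa(x-w_{t+1})$. Since $\bar x\ge x_j$ and $w_j\ge w_{t+1}$,
\begin{align*}
R\ge R_t(\bar x)&\ge\kappa\big[b(\E_h\bar x-w_{t+1})+(1-a)(\E_l\bar x-w_{t+1})\big]\\
&\ge\kappa\big[b(\nu_j-w_j)+(1-a)(v_j-w_j)\big].
\end{align*}
That is, $(1-\rho)(w_j-v_j)-b\Delta_j\ge|R|/\kappa$. In particular $w_j>v_j$, and so
\begin{equation}\label{eq:gamma}
\Gamma_j=\delta\big[(1-\rho)(w_j-v_j)-b\Delta_j\big]+(1-\delta)(w_j-v_j)\ge\delta|R|/\kappa>0 .
\end{equation}
Lemma \ref{lem:frozen} gives $j<T$ and $w_{j+1}>w_j$. Then \eqref{eq:dd} gives $ad_j\le d_{j-1}\le d_t$, so $d_j\le d_t$. This proves \eqref{eq:ind} for $j+1$.

It follows that $T=\infty$ and that \eqref{eq:gamma} holds for all $j>t$. But \eqref{eq:D} and \eqref{eq:w} then give
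\[
\Gamma_j=\frac{\delta(1-\delta\rho)}{1-\delta}(w_{j+1}-w_j)+\delta b(D_{j+1}-D_j).
\]
The partial sums of $\Gamma_j$ are therefore bounded, which contradicts \eqref{eq:gamma}.
\end{proof}

\section{Dynamics under supermodularity}\label{app:super}

\begin{proof}[Proof of Proposition \ref{prop:super}(ii) and (iii)]
Let $a<1$. For $a=1$ the same arguments apply with weak inequalities.

(ii) Let $d\equiv m_{s\phi}-m_s$ and $\varepsilon\equiv\mu_s-\mu_{s\phi}\ge0$. By (i) and $\ell(\phi)\le1$, we have $d>0$. Move $(\mu,\lambda)$ linearly from its value at $s$ to its value at $s\phi$ in unit time, and set $M=\mu-\lambda\ell$, $m=\mu-\lambda$ and $x=g(M)$. Along the way $\lambda>0$, $M(y)\in I$, and
\[
\dot M=d\ell-\varepsilon(1-\ell)=d-(d+\varepsilon)(1-\ell).
\]
Since $g$ is concave and strictly increasing on $I$, the path of $x$ is Lipschitz. At almost every time $\dot x=\gamma\dot M$, where $\gamma(y)>0$ is the right derivative of $g$ at $M(y)$. As $\gamma$ is nondecreasing in $\ell$, we have $\E_h[(1-\ell)\gamma]\le0$. Therefore
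\begin{align*}
\dot\nu&=d\,\E_h[\ell\gamma]-\varepsilon\,\E_h[(1-\ell)\gamma]>0,\\
\dot\Delta&=d\,\E_h[(1-\ell)\gamma]-(d+\varepsilon)\,\E_h[(1-\ell)^2\gamma]<0 .
\end{align*}

For the risk premium, let $N\equiv\psi'(\nu)$. Concavity of $g$ gives $N\le m$ and $\gamma(M-N)\le x-\nu$. Since $1-\ell=(M-m)/\lambda$, the derivative of $\RP$ is
\[
\E_h[\gamma(M-N)\dot M]=d\,\E_l[\gamma(M-N)]-\frac\varepsilon\lambda\,\E_h[\gamma(M-N)(M-m)].
\]
The first expectation on the right is at most $\E_lx-\nu=-\Delta<0$. The second equals
\[
\E_h[\gamma(M-N)^2]-(m-N)\,\E_h[\gamma(M-N)],
\]
which is nonnegative because $\E_h[\gamma(M-N)]\le\E_hx-\nu=0$. So $\RP$ strictly falls.

(iii) By (i), $d_t>0$. Equation \eqref{eq:M} and concavity of $g$ give
\[
x_{t+1}>rx_t+(1-r)g(m_t)\ge rx_t+(1-r)\nu_t .
\]
Taking expectations under $p_l$, we get $v_{t+1}-v_t>(b/a)\Delta_t$. By \eqref{eq:D} and (ii), $D_{t+1}-D_{t+2}\le\Delta_{t+1}\le\Delta_t$. Hence $f_t\equiv v_t+\delta bD_{t+1}$ is strictly increasing.

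The binding constraints read $A_tw_t=f_t+\delta A_{t+1}w_{t+1}$. By boundedness, $w_{t+1}$ is a weighted average of the $f_i$ with $i>t$, so it exceeds $f_t$. Since $w_t$ is a proper convex combination of $f_t$ and $w_{t+1}$, we conclude that $w_t<w_{t+1}$.
\end{proof}

\section{Sharpness}\label{app:examples}

For $T<\infty$, realization-independent optimal contracts can be built backward from a choice of $(m_T,\lambda_T)$. In period $i$, set $x_i=g(M_i)$ and choose $w_i$ so that the constraint binds. Then, if $i>1$, set
\begin{equation}\label{eq:back}
m_{i-1}=am_i+(1-a)\psi'(w_i),\qquad\lambda_{i-1}=(\lambda_i+m_i-m_{i-1})/r .
\end{equation}
If all $\lambda_i>0$ and all $M_i(y)\in I$, Lemma \ref{lem:verify} shows that the result is an interior optimal contract with $V_h>V_l$.

\begin{proof}[Proof of optimality of the factor in Proposition \ref{prop:decay}]
The function
\[
g_n(M)\equiv M/n+\tanh(n(M-1))+\tanh n
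\]
is a smooth bijection of $[0,\infty)$ with positive derivative. Define $\psi_n$ by $\psi_n(0)=0$ and $\psi_n'=g_n^{-1}$, and let $u_n\equiv\psi_n^{-1}$. As $n\to\infty$, $g_n$ tends to $0$ on $[0,1)$ and to $2$ on $(1,\infty)$. Its integral $G_n$ tends to $2\max\{M-1,0\}$, uniformly on bounded sets.

Start from $m_T=1$ and a fixed $\lambda_T>0$ with $r^{1-T}\lambda_T\max_y\ell(y)<1$. I claim that $m_i\to1$ and $\lambda_i\to r^{i-T}\lambda_T$ for every $i$. Suppose this holds from period $i$ onward. In those periods $M(y)>0$ for large $n$, and all limit points of flow utilities lie in $[0,2]$. Moreover $x_i(y)\to2$ where $\ell(y)<1$, and $x_i(y)\to0$ where $\ell(y)>1$.

By \eqref{eq:U} and \eqref{eq:W}, $w_i$ is an average of these flow utilities, with weights that do not depend on $n$ and are positive on each $x_i(y)$. So $w_i$ eventually lies in a compact subset of $(0,2)$, which implies $\psi_n'(w_i)\to1$. The claim for $i-1$ follows from \eqref{eq:back}.

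The contract is thus interior and optimal for large $n$, and
\[
J_i\to2r^{i-T}\lambda_T\,\E_h\max\{1-\ell,0\}>0.
\]
Hence $J_{t+1}/J_t\to r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:necessary}]
The function $g$ is continuously differentiable on $I$, with $g'>0$.

(i) Since $g$ is not concave, there are $\alpha_0<\beta_0$ in $I$ with $g'(\alpha_0)<g'(\beta_0)$. Let $\beta$ maximize $g'$ on $[\alpha_0,\beta_0]$, and let $\alpha$ minimize $g'$ on $[\alpha_0,\beta]$. Then $\alpha<\beta$ and
\[
g'(\alpha)<\sigma\equiv\frac{g(\beta)-g(\alpha)}{\beta-\alpha}<g'(\beta).
\]
For $\tau\in(0,1)$, define $\mu>\beta$ by $(\mu-\beta)/(\mu-\alpha)=\tau$. For $m\in(\alpha,\beta)$, let the higher of two incomes have probabilities
\[
p\equiv\frac{m-\alpha}{\beta-\alpha}\ \text{ under }p_h,\qquad q\equiv p\,\frac{\mu-\beta}{\mu-m}<p\ \text{ under }p_l .
\]
Take $T=2$, $m_2=m$ and $\lambda_2=\mu-m$. Then $M_2$ equals $\beta$ at the higher income and $\alpha$ at the lower one.

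First let $b=0$. By \eqref{eq:back}, $\mu_1=\mu_2=\mu$ and $\lambda_2-\lambda_1=(1-a)(k_2-m)$. This difference tends to zero as $a\uparrow1$, so the contract is interior for $a$ near one. Its sign is that of $w_2-g(m)$, where $w_2=g(\alpha)+q\sigma(\beta-\alpha)$. As $m\downarrow\alpha$,
\begin{equation}\label{eq:sign}
\frac{w_2-g(m)}{m-\alpha}\to\tau\sigma-g'(\alpha).
\end{equation}
In each case below, I choose $\tau$ first, then $m$ near $\alpha$, and then $a$ near one.

(a) Take $g'(\alpha)/\sigma<\tau<1$. Then $\lambda_2>\lambda_1$, so $x_2<x_1$ at both incomes. Hence $\nu_2<\nu_1$ and $w_2=v_2<(v_1+\delta v_2)/(1+\delta)=w_1$.

(b) For the policy $g(\mu-\lambda\ell)$, the derivative of $\Delta$ with respect to $\lambda$ at $\lambda_2$ is
\[
(p-q)\,\frac{\mu-\alpha}{\mu-m}\,\big[g'(\alpha)-\tau g'(\beta)\big].
\]
Take $g'(\alpha)/g'(\beta)<\tau<g'(\alpha)/\sigma$. The derivative is negative, and $\lambda_2<\lambda_1$ by \eqref{eq:sign}. Hence $\Delta_2>\Delta_1$.

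(c) Let $N\equiv\psi'(\nu_2)$, so that $g(N)=g(\alpha)+\sigma(m-\alpha)$. The derivative of $\RP$ with respect to $\lambda$ at $\lambda_2$ is
\[
(1-q)g'(\alpha)(N-\alpha)-qg'(\beta)(\beta-N).
\]
Divided by $m-\alpha$, it tends to $\sigma-\tau g'(\beta)$ as $m\downarrow\alpha$. With constant relative risk aversion below $1/2$, $g(M)$ is proportional to $M^n$ for some $n>1$. We may therefore fix any $\beta>0$ and take $\alpha$ so small that $g'(\alpha)g'(\beta)<\sigma^2$. For $g'(\alpha)/\sigma<\tau<\sigma/g'(\beta)$, the derivative is positive and $\lambda_2>\lambda_1$. Hence $\RP_2>\RP_1$.

The construction is continuous in $b$, so all these strict inequalities persist for small $b>0$.

(ii) The stated utility functions are exactly those for which $g$ is affine on $I$. For them, $\nu_s=g(m_s)$ and $\Delta_s$ is a fixed positive multiple of $\lambda_s$. Both inequalities then follow from Proposition \ref{prop:super}(i). If $g$ is not concave, both fail by part (i).

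Suppose finally that $g$ is concave but not affine. Choose $\alpha<\beta$ in $I$ such that $g$ is not affine on $[\alpha,\beta]$. Choose $\beta'>\beta$ in $I$ so close to $\beta$ that $L\equiv(\beta-\alpha)/(\beta'-\beta)>1$ and
\[
Q\equiv\big[g(\beta)-g(\alpha)-(\beta-\alpha)g'(\beta)\big]-\big[g(\beta')-g(\beta)-(\beta'-\beta)g'(\beta')\big]>0 .
\]
Set $\lambda\equiv(\beta'-\beta)/(L-1)$ and $\mu\equiv\beta'+\lambda$. Then $\mu-\lambda L=\beta$ and $\mu-\lambda L^2=\alpha$.

Let the lower of two incomes have probability $\eta$ under $p_h$ and $\eta L$ under $p_l$. The likelihood ratios are $L$ and $\ell_0\equiv(1-\eta L)/(1-\eta)$. Let the signal reveal income, and take $T=2$, $a=1$ and $b=0$. Use the multipliers $(\mu,\lambda)$ at the initial node $s$, and $(\mu,\lambda\ell(\phi))$ at $s\phi$. By Lemma \ref{lem:verify}, they define an interior optimal contract for small $\eta$. By Jensen's inequality,
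\[
\sum_\phi p_h(\phi)\,g\big(\mu-\lambda\ell(\phi)\ell(y)\big)\le g\big(\mu-\lambda\ell(y)\big),
\]
strictly at the lower income. Hence $\sum_\phi p_h(\phi)\nu_{s\phi}<\nu_s$.

A policy with multipliers $(\mu,\lambda')$ has distortion $\eta(L-1)H_\eta(\lambda')$, where $H_\eta(\lambda')\equiv g(\mu-\lambda'\ell_0)-g(\mu-\lambda'L)$. Since $(1-\eta)(1-\ell_0)=\eta(L-1)$, letting $\eta\downarrow0$ gives
\[
\frac{\sum_\phi p_h(\phi)\Delta_{s\phi}-\Delta_s}{\eta^2(L-1)}\to H_0(\lambda L)-H_0(\lambda)-(L-1)\lambda H_0'(\lambda)=Q>0 .
\]
So both inequalities fail for small $\eta$.
\end{proof}

\end{document}
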